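\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Exact eigenvalue amplitudes of the toroidal Potts model,\\ including the Beraha numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Richard and Jacobsen expanded the partition function of the $Q$-state Potts model on a finite torus over traces of transfer matrices. At the Beraha numbers these traces share eigenvalues, and their coefficients cease to be the amplitudes of the eigenvalues. We give the correct amplitudes for every complex $Q\neq0$ and every width. We then prove that no degeneracy has been missed: on the triangular lattice with independent couplings, the characteristic polynomials of the one-row transfer matrix in the different simple modules are irreducible and distinct. Finally we show that the amplitudes are all non-negative if and only if $Q\in\{1,2,3,4\}$ or $Q\ge(5+\sqrt{13})/2$.
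\end{abstract}

\section{Introduction}

In its random-cluster form \cite{FK}, the Potts model on a graph with edge set $\mathcal E$ and edge weights $v_e$ has the partition function
\begin{equation}
Z=\sum_{\mathcal E'\subseteq\mathcal E}Q^{c(\mathcal E')}\prod_{e\in\mathcal E'}v_e\,,
\end{equation}
where $c(\mathcal E')$ counts the clusters. We take a torus made of $N$ identical rows of width $L$. Then $Z$ is a linear combination of the $N$'th powers of the eigenvalues of a transfer matrix $T$, and we wish to know the coefficient, or \emph{amplitude}, of each eigenvalue. As $Z$ vanishes at $Q=0$, we assume $Q\ne0$ throughout. We write
\begin{equation}
Q=2+t+t^{-1}
\end{equation}
and let $p\le\infty$ be the multiplicative order of $t$. The values of $Q$ with $p<\infty$ are the Beraha numbers $4\cos^2(\pi/p)$ and their Galois conjugates.

Richard and Jacobsen \cite{RJ}, following work of Chang and Shrock \cite{CS}, expanded $Z$ over sectors labelled by the number $l$ of bridges and an $l$'th root of unity $\omega$. They proved that the coefficients are those found by Read and Saleur \cite{RS} in the continuum, namely $b^{(0)}=1$, $b^{(1)}=Q-1$ and
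\begin{equation}\label{b}
b^{(l,\omega)}=\frac1l\sum_{j=1}^l\omega^j\Big(t^{j\wedge l}+t^{-(j\wedge l)}+(-1)^{j\wedge l}(Q-1)\Big)\qquad(l\ge2),
\end{equation}
where $\wedge$ is the greatest common divisor. These numbers are the amplitudes only if no eigenvalue is repeated. Ref.~\cite{RJ} ends by pointing out this difficulty, and leaves the role of the Beraha numbers open.

Jacobsen and Salas then computed the chromatic polynomials of toroidal strips up to width seven \cite{JS1}. Their evidence is that real zeros accumulate at integers, and not at all the Beraha numbers as they do on planar strips \cite{JS2}. Jacobsen, Ribault and Saleur \cite{JRS} refined Eq.~\eqref{b} to a character of $S_Q$ for generic $Q$. At roots of unity, the composition factors of the relevant modules are known from Graham and Lehrer \cite{GL}. They have been used to analyse spin chains \cite{GRS,PSA} and the ADE height models \cite{IMD}, which include the cases $Q=2,3$. For a non-integer Beraha number, however, $Z$ is not the trace over a space of states. We are not aware of a determination of its amplitudes, or of a proof that representation theory accounts for all the degeneracies.

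We settle both points. Put
\begin{equation}\label{beta}
\beta(0,t^{\pm1})=1,\qquad\beta(1,1)=-1,\qquad\beta(0,-1)=\tfrac12(Q-1),
\end{equation}
put $\beta(m,\zeta)=b^{(m,\zeta)}$ if $m\ge2$ and $\zeta^m=1$, and put $\beta=0$ otherwise. Suppose that $p<\infty$ and $\omega=t^s$, and let $l^-$ be the largest integer below $l$ which is congruent to $\pm s$ modulo $p$. Define the set
\begin{equation}\label{S}
\mathcal S(l,\omega)=\bigcup_{\epsilon=\pm1}\Big(\{(m,t^{\epsilon l}):0\le m<l,\ m\equiv\epsilon s\}\cup\{(m,t^{\epsilon s}):0\le m<l^-,\ m\equiv\epsilon l\}\Big),
\end{equation}
in which congruences are modulo $p$ and $(0,\zeta)$ is identified with $(0,\zeta^{-1})$. In all other cases let $\mathcal S(l,\omega)$ be empty. We shall show that the amplitudes are $a^{(0)}=1$, $a^{(1)}=Q-1$ and
\begin{equation}\label{a}
a^{(l,\omega)}=b^{(l,\omega)}+\nu\sum_{(m,\zeta)\in\mathcal S(l,\omega)}\beta(m,\zeta),\qquad
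\nu=\begin{cases}2&\text{if }\{t^l,\omega\}=\{1,-1\},\\1&\text{otherwise.}\end{cases}
\end{equation}

That these are the coefficients of the irreducible characters in $Z$, on any lattice, is Theorem~\ref{th1}. It follows fairly directly from \cite{RJ} and \cite{GL}. The main work is Theorem~\ref{th2}, which shows that they are the amplitudes of the individual eigenvalues for one row of the triangular lattice with generic couplings. This is delicate because at roots of unity the integrable transfer matrices have additional degeneracies \cite{DFM}, and one has to prove that all of them are lifted. For this we use the $sl_2$ symmetry of Refs.~\cite{PS,DFM}. It leads to an action of the symmetric group on blocks of $p$ sites, of the kind known from imaginary Schur--Weyl duality \cite{KM}.

The article is organised as follows. Section~\ref{s2} collects the algebraic facts we need. In section~\ref{s3} we decompose $Z$ over irreducible characters, and in section~\ref{s4} we exclude further degeneracies. Section~\ref{s5} draws the consequences for the amplitudes and determines when they are all non-negative.

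\section{Algebraic preliminaries}\label{s2}

\subsection{The connectivity algebra}

Place $L$ points $1,\dots,L$ on one rim of an annulus and $L$ points $1',\dots,L'$ on the other. A \emph{diagram} is a partition of these points which can be realised by non-intersecting clusters. The diagrams span an algebra $\mathcal P_L$ under concatenation, with a factor $Q$ for each cluster that is closed off. It contains the idempotent $J_i$ which joins $i$ and $i+1$, and the operator $D_i$ which detaches $i$. The trace $\Tr$ of a diagram is $Q^c$, where $c$ is the number of clusters after the rims are glued. Thus $Z=\Tr T^N$.

The algebra acts on connectivity states with $l$ marked clusters; we call $l$ the \emph{level}. This gives the standard modules $W_0$, $W_1$ and $W_{l,\omega}$, where $2\le l\le L$ and a cyclic permutation of the marks acts by $\omega$. The theorem of Ref.~\cite{RJ} is
\begin{equation}\label{RJ}
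\Tr=\tr_{W_0}+(Q-1)\tr_{W_1}+\sum_{l=2}^L\sum_{\omega^l=1}b^{(l,\omega)}\tr_{W_{l,\omega}}\,.
\end{equation}
It is proved one configuration at a time, and so holds on all of $\mathcal P_L$.

Each standard module $W$ has a unique simple quotient $X$, which we call $X_0$, $X_1$ or $X_{l,\omega}$. These are pairwise non-isomorphic. We write $X(L)$ when the width matters. For $L\ge2$, merging the points $i$ and $i+1$ identifies $J_i\mathcal P_LJ_i$ with $\mathcal P_{L-1}$ and $J_iW(L)$ with $W(L-1)$. The latter is zero if $l=L$ and generates $W(L)$ otherwise. Hence
\begin{equation}\label{red}
J_iX(L)\cong X(L-1)\quad(l<L),\qquad J_iX(L)=0\quad(l=L).
\end{equation}
The operators $D_i$ and $J_i$ have the same rank, since $D_iJ_iD_i=D_i$ and $J_iD_iJ_i=J_i$.

\subsection{Composition factors}\label{sGL}

Choose $q$ with $q^2=t$, and put $\sqrt Q=-q-q^{-1}$ and $n=2L$. The affine Temperley--Lieb algebra on $n$ strands has generators $e_1,\dots,e_n$ and a rotation $\rho$, with $\rho e_j\rho^{-1}=e_{j+1}$. Its even subalgebra, generated by the $e_j$ and $\rho^{\pm2}$, maps onto $\mathcal P_L$, with $D_i=\sqrt Q\,e_{2i-1}$ and $J_i=e_{2i}/\sqrt Q$.

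The standard modules of the full algebra have $2l$ through-lines and a twist $z\in\C^*$, with $(0,z)$ and $(0,z^{-1})$ identified. Order the pairs $(l,z)$ by the transitive closure of the steps
\begin{equation}\label{step}
(m,z)\prec(l,zq^{\epsilon(m-l)})\qquad\text{if }m<l,\ z^2=t^{\epsilon l},\ \epsilon=\pm1 .
\end{equation}
Graham and Lehrer proved that the simple quotient of the module $(l,z')$ occurs once in the module $(m,z)$ if $(m,z)\preceq(l,z')$, and does not occur otherwise (\cite{GL}; see also \cite[Sec.~2]{PSA}).

The restriction of $(l,z)$ to the even subalgebra depends only on $\omega=z^2$, and we call it $V_{l,\omega}$. By Clifford theory the simple modules stay simple on restriction, except for $(l,\omega)=(0,-1)$, where they split in two. The dictionary between clusters and loops (see \cite{JSa,JRS}) reads
\begin{equation}\label{dict}
W_0=V_{0,t}/V_{1,1},\qquad W_1\oplus W_1'=V_{0,-1},\qquad W_{l,\omega}=V_{l,\omega},
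\end{equation}
where $W_1'$ is the conjugate of $W_1$ by $\rho$.

\subsection{Structure of the transfer matrix}\label{sT}

One row of the triangular lattice has $3L$ edges. The edge $i'(i+1)'$ has weight $h_i$. The other edges form a zigzag, with weight $v_{2i-1}$ on $ii'$ and weight $v_{2i}$ on $i'(i+1)$. Thus
\begin{equation}
T=\prod_{i=1}^L(1+h_iJ_i)\;U,
\end{equation}
where $U$ is the weighted sum over subsets of the zigzag. We put $A=\prod_iv_{2i-1}$ and $B=\prod_iv_{2i}$.

We shall need the six-vertex form of $U$. Take $n$ sites, each empty or occupied by a particle, and denote a configuration by the set $S$ of occupied sites. On the sites $j,j+1$ let $E_j$ annihilate $\ket{00}$ and $\ket{11}$, and let
\begin{equation}
E_j\ket{10}=\ket{10}-\ket{01},\qquad E_j\ket{01}=t\ket{01}-t\ket{10}.
\end{equation}
Let $\Omega$ shift all particles one step to the right, with a factor $\kappa$ for a particle going from $n$ to $1$, and let $E_n=\Omega E_{n-1}\Omega^{-1}$. On the sector with $k$ particles, $e_j=-E_j/q$ and $\rho\propto\Omega$, with $\rho^2=t^{L-k}\kappa^{-1}\Omega^2$, give the twisted XXZ representation. For
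\begin{equation}\label{sector}
k=L-l,\qquad\kappa=t^L/\omega,
\end{equation}
this sector has the same composition factors as $V_{l,\omega}$ \cite{PSA}.

Let $\tau(u)$ be the row transfer matrix with inhomogeneities $\xi_1,\dots,\xi_n$. In it a horizontal line, empty or occupied, travels from left to right, and has a weight $\kappa$ if it is occupied between $n$ and $1$. With $x_j=(\xi_j-u)/(\xi_j-tu)$, the weights at site $j$ are:
\begin{center}
\begin{tabular}{ll}
line and site in the same state & $1$\\
an occupied line passes an empty site & $x_j$\\
an occupied line deposits its particle & $1-x_j=(1-t)u/(\xi_j-tu)$\\
an empty line passes a particle & $tx_j$\\
an empty line picks up a particle & $1-tx_j=(1-t)\xi_j/(\xi_j-tu)$
\end{tabular}
\end{center}
We use this parametrisation only for $t\ne1$. Put $\alpha(u)=\prod_j(\xi_j-tu)$, $\delta(u)=\prod_j(\xi_j-u)$ and $w=\delta/\alpha$. If $qx_{2i}=\sqrt Q/v_{2i-1}$ and $qx_{2i+1}=v_{2i}/\sqrt Q$, then
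\begin{equation}\label{Utau}
U/A=\Omega^{-1}\tau(u),\qquad B/A=t^Lw .
\end{equation}
Indeed, both sides of the first equation are affine in each $x_j$. For $x_1=0$ both equal $(1-x_nE_{n-1})\cdots(1-x_2E_1)$, and cyclically for the other $x_j$. In both, the coefficient of $x_1\cdots x_n$ is $\kappa t^k\Omega^{-2}$.

The following properties are standard \cite{Bax,WYCS}. The $\tau(u)$ commute. The matrix $\hat\tau=\alpha\tau$ is polynomial in $u$ and $\xi$, of degree at most $n$ in $u$, and its coefficient of $u^n$ is constant. With $R_j(z)=1-\frac{1-z}{1-tz}E_j$ one has
\begin{equation}\label{Y}
Y_j:=\tau(\xi_j)=R_{j-1}\big(\tfrac{\xi_j}{\xi_{j-1}}\big)\cdots R_1\big(\tfrac{\xi_j}{\xi_1}\big)\,\Omega\,R_{n-1}\big(\tfrac{\xi_j}{\xi_n}\big)\cdots R_j\big(\tfrac{\xi_j}{\xi_{j+1}}\big).
\end{equation}
At $u=\xi_j/t$, crossing symmetry gives the inverse product, so that
\begin{equation}\label{inv}
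\hat\tau(\xi_j)\,\hat\tau(\xi_j/t)=\kappa t^k\,\alpha(\xi_j)\,\delta(\xi_j/t).
\end{equation}

\section{Decomposition of the partition function}\label{s3}

\subsection{Decomposition over irreducible characters}

In terms of $\omega$, a step \eqref{step} leads from $(m,t^{\epsilon l})$ to $(l,t^{\epsilon m})$. It therefore preserves $\omega^l$, and only $(0,t)$ leads to $l=1$. So by \eqref{dict}, the modules $X_0$ and $X_1$ occur just once in \eqref{RJ}, in $W_0$ and $W_1$ respectively. All other composition factors are of the form $X_{l,\omega}$.

Fix such a pair $(l,\omega)$. It has no predecessor unless $\omega$ is a power of $t$. If $p=\infty$ the only possible predecessor is $(0,t^l)$, for which $\beta=0$. Let then $p<\infty$ and $\omega=t^s$. One step back gives the pairs of the first kind in \eqref{S}, the highest of which has $m=l^-$. A second step gives exactly the pairs of the second kind. A third step gives pairs of the first kind again. Hence $\mathcal S(l,\omega)$ is the set of all predecessors.

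The multiplicity of $X_{l,\omega}$ in the module of a predecessor is the number of square roots $z$ of $\omega$ that are reached from it. The steps preserve both $zq^l+(zq^l)^{-1}$ and $zq^{-l}+(zq^{-l})^{-1}$. So both roots can be reached only if these two numbers vanish, which means $\{t^l,\omega\}=\{1,-1\}$. In that case every step is allowed with both signs $\epsilon$, and the two results differ by the factor $t^{l-m}=-1$. The multiplicity is therefore $\nu$.

Finally, $X_{l,\omega}$ is invariant under conjugation by $\rho$. Its multiplicity in $W_1$ is thus half of that in $V_{0,-1}$. Substituting in \eqref{RJ} and using \eqref{dict} gives the values \eqref{beta}, and we have proved:

\begin{theorem}\label{th1}
For every $Q\ne0$ and every $L$,
\begin{equation}\label{dec}
\Tr=\tr_{X_0}+(Q-1)\tr_{X_1}+\sum_{l=2}^L\sum_{\omega^l=1}a^{(l,\omega)}\tr_{X_{l,\omega}}
\end{equation}
on $\mathcal P_L$, with $a^{(l,\omega)}$ given by \eqref{a}.
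\end{theorem}

We write $a_X$ for the coefficient of $\tr_X$. It is unique, since irreducible characters are linearly independent.

\subsection{Examples}

The first coefficients with $\omega=1$ are
\begin{equation}\label{low}
b^{(2,1)}=\frac{Q(Q-3)}2,\quad b^{(3,1)}=\frac{(Q-1)(Q^2-5Q+3)}3,\quad b^{(4,1)}=\frac{Q(Q-2)(Q-3)^2}4 .
\end{equation}
For $Q=2$ we find $a^{(2,1)}=-1+2\cdot\frac12=0$ and $a^{(3,1)}=-1+1=0$, as expected for the Ising model.

For the first non-integer Beraha number, $Q=(3+\sqrt5)/2$, one has $p=5$ and
\begin{align*}
a^{(4,1)}&=b^{(4,1)}+1=\tfrac14(2+\sqrt5),\\
a^{(5,t)}&=b^{(5,t)}+b^{(4,1)}=\tfrac3{20}\sqrt5,\\
a^{(5,t^2)}&=b^{(5,t^2)}+b^{(2,1)}+b^{(3,1)}=-1-\tfrac{13}{30}\sqrt5 .
\end{align*}
Note that $b^{(5,t)}=b^{(5,t^2)}$. Unlike $b^{(l,\omega)}$, the amplitude is thus not determined by $l$ and the order of $\omega$.

\section{Absence of further degeneracies}\label{s4}

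Let $\chi_X=\det_X(\lambda-T)$, a polynomial in $\lambda$ and the $3L$ couplings.

\begin{theorem}\label{th2}
For every $Q\neq0$ and every $L$, the polynomials $\chi_X$ are irreducible over $\C$, pairwise distinct, and different from $\lambda$.
\end{theorem}

We argue by induction on $L$. For $L=1$, the matrix $T$ acts on $X_0$ and $X_1$ by $(1+h_1)(v_1+v_2+v_1v_2+Q)$ and $(1+h_1)(v_1+v_2+v_1v_2)$. For $l=L\ge2$ it acts by $A+B/\omega$. These cases are clear, so let $L\ge2$ and let $X$ have level $l<L$. Put $r=\dim X(L-1)\ge1$.

\subsection{Contraction of an edge}

Write $T=(1+h_iJ_i)T'$. Then $J_iT'J_i$ is the transfer matrix of width $L-1$, in which three parallel edges are replaced by one of weight $(1+v_{2i-1})(1+v_{2i})(1+v_{2i+1})-1$. By \eqref{red}, the characteristic polynomial of $T/h_i$ tends to
\begin{equation}\label{lim}
\lambda^{\dim X-r}\chi_{X(L-1)}\qquad\text{as }h_i\to\infty .
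\end{equation}
By induction, this limit distinguishes the $\chi_X$ with $l<L$ from each other, from those with $l=L$, and from $\lambda$. Only irreducibility remains to be shown.

The change of edge weight above is birational, so $\chi_{X(L-1)}$ stays irreducible. Hence one irreducible factor $F_i$ of $\chi_X$ contains all $r$ eigenvalues that grow like $h_i$, and it has degree at least $r$ in $h_i$. But $\chi_X$ has degree at most $\operatorname{rank}J_i=r$ in $h_i$. So the other factors do not depend on $h_i$.

We claim that $F_i=F_{i+1}$. If $L=2$ or $l\le L-2$, then $\chi_{X(L-1)}$ depends on $h_{i+1}$, and so does $F_i$. Otherwise $l=L-1\ge2$, and the product of any two distinct commuting generators $e_j$ vanishes on $X$. When all $h_j$ and all $v_{2j}$ are zero, we then have
\[
\frac{\partial^2\tr_XT^2}{\partial h_i\,\partial h_{i+1}}=\frac{2A^2}{v_{2i+1}^2}\tr_X(J_iD_{i+1}J_{i+1}D_{i+1})=\frac{2A^2}{v_{2i+1}^2}\tr_XJ_i\ne0 .
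\]
Some factor must therefore depend on both variables, and the claim follows.

We conclude that $\chi_X=FG$, where $F$ and $G$ are monic in $\lambda$, $F$ is irreducible, and $G$ is independent of all the $h_i$. Suppose from now on that $G$ has degree $g\ge1$. We look for a contradiction.

\subsection{Form of the residual factor}

Multiply two consecutive weights $v_j,v_{j+1}$ by $s$ and divide $T$ by $s$. The result is $sT_++T_0+s^{-1}T_-$, where both edges are present in $T_+$ and both are absent in $T_-$. The first of these factors through a join operator and the second through a detach operator, so both have rank at most $r$. Thus only powers of $s$ between $-r$ and $r$ occur in the rescaled $\chi_X$.

Choose $i$ with $2i\in\{j,j+1\}$. As $h_i\to\infty$, the matrix $J_iT_\pm J_i/h_i$ becomes a multiple of a transfer matrix of width $L-1$, possibly with one edge contracted. This is generically invertible, since it is proportional to the identity when the $v_{2j-1}$ are infinite and all other weights are zero. So $T_\pm$ has $r$ non-zero eigenvalues, and all of them depend on $h_i$. They must come from $F$. Hence $F$ contains both $s^r$ and $s^{-r}$, and $G$ does not depend on $s$.

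This means that each monomial $\lambda^{g-m}\prod_jv_j^{\mu_j}$ of $G$ satisfies $\mu_j+\mu_{j+1}=m$ for all $j$. In other words,
\begin{equation}\label{G}
G=G(\lambda,A,B)\quad\text{is a homogeneous polynomial of degree }g .
\end{equation}
Setting $h=0$ shows that $G$ divides $\det_X(\lambda-U)$. Now $U$ is generically invertible when all $v_{2i}$ vanish, and also when all $v_{2i-1}$ vanish. So $G(0,A,B)$ is divisible by neither $A$ nor $B$.

We now regard $X$ as a composition factor of the sector \eqref{sector}, using the labels $(0,t)$ for $X_0$ and $(0,-1)$ for $X_1$. In the last case we replace $X$ by the simple module of the full algebra that contains it; $G$ still divides the characteristic polynomial. In all cases $1\le k\le L$, and
\begin{equation}\label{depth}
E_1E_3\cdots E_{2k-1}\ne0\quad\text{on }X .
\end{equation}
In particular $X$ cannot occur in a sector with fewer than $k$ particles.

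The case $Q=4$ can be finished at once. Set all $v_{2i}=0$. The roots of $G$ are then constant multiples of $A$, and they equal $A$ because $U/A\to1$ as the $v_{2i-1}\to\infty$. For $h_i=-1$ and $v_{2i-1}=-4$, the matrix $T/A$ is the product of all the projectors $1-E_j/2$. These are orthogonal and $\Omega$ is unitary, since $t=1$ and $|\kappa|=1$. So $X$ is a direct summand of the sector, and a fixed vector of $T/A$ is annihilated by every $E_j$. Such vectors form a submodule, which contradicts \eqref{depth}.

Hence we may assume that $t^2\ne1$. By \eqref{Utau} and \eqref{G}, there is a $w_0\in\C^*$ such that
\begin{equation}\label{pencil}
G(\lambda,1,t^Lw)\ \text{ divides }\ \det\nolimits_X\big(\lambda\Omega-\tau(u)\big)\ \text{ and vanishes at }(\lambda,w)=(0,w_0).
\end{equation}

\subsection{Zeros of the six-vertex eigenvalues}

Let $\K=\C(\xi_1,\dots,\xi_n)$. The equation $w=w_0$ reads
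\[
f(u):=\delta(u)-w_0\alpha(u)=\sum_{m=0}^n(1-w_0t^m)\,\varepsilon_{n-m}(\xi)\,(-u)^m=0,
\]
where the $\varepsilon_m$ are the elementary symmetric functions. As $n\ge4$, at least two terms are present, and their coefficients are algebraically independent. So $f$ has a simple non-zero root $u_0\in\overline\K$, which we fix.

\begin{lemma}\label{lA}
Let $\Lambda\in\overline\K[u]$ be a joint eigenvalue of the $\hat\tau(u)$ with $\Lambda(u_0)=0$. Then $\Lambda=y(\alpha-\delta/w_0)$ for some $y\in\C^*$.
\end{lemma}

\begin{proof}
The quantity $y_j=\Lambda(\xi_j)/\alpha(\xi_j)$ is an eigenvalue of $Y_j$. By \eqref{Y}, the matrix $Y_j$ is a function of the ratios $(\xi_j/\xi_i)_{i\ne j}\in(\mathbb P^1)^{n-1}$, with poles only at $\xi_i=t\xi_j$. We show that $y_j$ has no pole there.

Let ord be any valuation of $\overline\K$ extending the order of vanishing along $\xi_i=t\xi_j$, and denote reduction by a bar. The coefficients of $\Lambda$ are integral over $\C[\xi]$, so $\bar\Lambda$ is defined. Suppose that $\operatorname{ord}y_j<0$. Then \eqref{inv} at $j$ gives $\bar\Lambda(\xi_j/t)=0$. Moreover $\operatorname{ord}\Lambda(\xi_i/t)=\operatorname{ord}\Lambda(\xi_j)<1$, so \eqref{inv} at $i$ gives $\bar\Lambda(t\xi_j)=0$. Therefore
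\[
\bar\Lambda=(\xi_j-tu)(t\xi_j-u)\,\Lambda' .
\]
Let $\alpha',\delta',\K'$ be formed from the other $n-2$ inhomogeneities $\xi_m$. The remaining relations \eqref{inv} become
\[
\Lambda'(\xi_m)\Lambda'(\xi_m/t)=\kappa t^k\alpha'(\xi_m)\delta'(\xi_m/t).
\]
In particular $\Lambda'\neq0$. The coefficient of $u^{n-2}$ in $\Lambda'$ is a complex number. The equations for the other coefficients have no solution at infinity, since a non-zero polynomial of degree at most $n-3$ cannot have $n-2$ roots. So they have finitely many solutions, and the roots of $\Lambda'$ are algebraic over $\K'$.

No $\varepsilon_m$ vanishes on $\xi_i=t\xi_j$, so $\bar u_0$ is finite and non-zero. It is a root of
\[
\bar f=(\xi_j-u)\big[\,t\xi_j(\delta'-w_0\alpha')-u(\delta'-w_0t^2\alpha')\,\big].
\]
As $t^2\ne1$, this vanishes neither at $\xi_j/t$ nor at $t\xi_j$. A non-zero root algebraic over $\K'$ would annul both $\delta'-w_0\alpha'$ and $\delta'-w_0t^2\alpha'$, which are coprime. This contradicts $\bar\Lambda(\bar u_0)=0$.

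The minimal polynomial of $y_j$ thus has no poles on $(\mathbb P^1)^{n-1}$, and $y_j$ is a constant. It is non-zero by \eqref{inv}. Reducing along $\xi_i=\xi_j$ shows that all the $y_j$ have the same value $y$. Then $\Lambda-y\alpha$ is a multiple of $\delta$, and $\Lambda(u_0)=0$ fixes the factor.
\end{proof}

\subsection{The vacuum eigenspace}

The eigenvalues in Lemma~\ref{lA} have the same form as that of the empty configuration. At roots of unity they do occur in non-trivial simple modules, and we must study them more closely. For $y\in\C^*$, let $X^y\subset X\otimes\K$ be the joint generalised eigenspace on which every $Y_j$ has the eigenvalue $y$. Let $\Theta$ be the compression of $\Omega$ to $X^y$ along the other eigenspaces.

\begin{lemma}\label{lB}
If $X^y\ne0$, then $y=t^k$, every $Y_j$ acts on $X^y$ as the scalar $y$, and $\Theta$ has no eigenvalue in $\C$.
\end{lemma}

The proof takes six steps. The idea is to separate the $\xi_j$ widely. In this limit the first correction to $\Theta$ is a Heisenberg ferromagnet whose spins are blocks of $p$ sites.

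\paragraph{Step 1: flows.}
Put $\eta_i=\xi_i/\xi_{i+1}$ and $\|S\|=\sum_{s\in S}s$. The \emph{flow} of a transition $S\to S'$ across the cut $i$, which lies between the sites $i$ and $i+1$, is
\[
\varphi_i=|S\cap[1,i]|-|S'\cap[1,i]| .
\]
Thus $\sum_i\varphi_i=\|S'\|-\|S\|$. Call a matrix over $\C[[\eta_1,\eta_2,\dots]]$ \emph{admissible} if each entry is divisible by $\prod_i\eta_i^{\max(\varphi_i,0)}$. Admissible matrices form an algebra, which contains the $Y_j$. Indeed, for $u=\xi_j$, each deposit to the right of the cut $i$ costs a factor $\eta_i$ if $j\le i$, and each pick-up to its left does so if $j>i$.

At $\eta=0$ the $Y_j$ are therefore triangular. Their diagonal entries are
\begin{equation}\label{diag}
t^{\#\{\text{particles right of }j\}}\ \ \text{if }j\notin S,\qquad
\kappa\,t^{-\#\{\text{holes left of }j\}}\ \ \text{if }j\in S .
\end{equation}
Let $\Pi$ be the spectral projector for the joint eigenvalues that reduce to $(y,\dots,y)$ at $\eta=0$, and let $\Pi_0$ be its value at $\eta=0$. By Hensel's lemma $\Pi$ is a polynomial in the $Y_j$ with power series coefficients, so it is admissible.

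Since $X^y\ne0$, there is a configuration $S_*$ for which all the entries \eqref{diag} equal $y$. It is neither empty nor full. If $p=\infty$, it must be an initial or a final interval. Then $\kappa\in\{1,t^n\}$ and $\omega=t^{\pm L}$, which is false for all our labels. So $3\le p<\infty$. Every run of particles or of holes in $S_*$, except perhaps the first and the last, then has a length divisible by $p$.

\paragraph{Step 2: a chain of blocks.}
In this step and the next we consider an auxiliary chain of $m$ blocks of $p$ sites. We take $\kappa=y=1$ and allow all particle numbers divisible by $p$. The entries \eqref{diag} all equal $1$ exactly for the \emph{block configurations} $\sigma\in\{0,1\}^m$, in which each block is empty or full. So $\Pi_0$ has rank $2^m$.

Let $[S,C]$ count the pairs $s\in S$, $c\in C$ with $s<c$, and let a bar denote the complement. Define
\[
\mathsf s^+\ket S=\sum_{C\subset\bar S,\ |C|=p}t^{-[\bar S\setminus C,\,C]}\ket{S\cup C},\qquad
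\mathsf s^-\ket S=\sum_{C\subset S,\ |C|=p}t^{[S\setminus C,\,C]}\ket{S\setminus C}.
\]
Up to signs these are the $p$'th divided powers of the quantum group generators. They commute with the $E_j$ and with $\Omega$, and they generate $sl_2$, with $[\mathsf s^-,\mathsf s^+]=m-2|S|/p$ \cite{PS,DFM}.

Let $\iota$ append an empty block on the right. It commutes with $\mathsf s^-$ and raises the weight by one, so $\iota$ and $[\mathsf s^+,\iota]$ form an $sl_2$ doublet. The recursion
\[
\psi_{\sigma0}=\iota\psi_\sigma,\qquad\psi_{\sigma1}=[\mathsf s^+,\iota]\psi_\sigma,\qquad\psi_\emptyset=1,
\]
therefore defines an $sl_2$-homomorphism from $(\C^2)^{\otimes m}$ to the chain. The vector $\psi_\sigma$ is $\ket\sigma$ plus configurations obtained from it by moving particles to the left. At $\eta=0$ the line in $Y_j$ can neither deposit to the right of $j$ nor pick up to its left. It follows that $\iota$ maps joint fixed vectors of the $Y_j$ to joint fixed vectors, and so does $\mathsf s^+$. Hence the $\psi_\sigma$ form a basis of $\im\Pi_0$.

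By Schur--Weyl duality, an operator $C$ on $\im\Pi_0$ which commutes with $sl_2$ is a combination of permutations of the blocks. Let $P_j$ exchange the blocks $j$ and $j+1$, and put $\Phi(\sigma)=\sum_jj\sigma_j$. We shall use the following fact.
\begin{quote}
$(*)$ If $C$ never raises $\Phi$, it is a scalar. If it never raises $\Phi$ by more than one, it is a combination of the identity and the $P_j$.
\end{quote}
To see this, expand $C$ over $321$-avoiding permutations, which span the commutant. Among those that occur, choose $\pi$ maximising $\sum_i\max(\pi(i)-i,0)$, and let $\sigma=\{i:\pi(i)>i\}$. Suppose that $\pi'$ also occurs and maps $\sigma$ to $\pi(\sigma)$. By maximality, $\pi'(i)\ge i$ on $\sigma$ and $\pi'(i)\le i$ elsewhere. Being $321$-avoiding, $\pi'$ is increasing on both sets, so $\pi'=\pi$. The entry $\sigma\to\pi(\sigma)$ of $C$ is thus non-zero, and it raises $\Phi$ by the maximal sum. This sum is $0$ only for the identity and $1$ only for the $P_j$.

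Now let $M$ be a power series which commutes with $\Pi$ and with $sl_2$. Its action on $\im\Pi$ can be written in two ways:
\begin{equation}\label{two}
\Pi_0M\Pi\Pi_0\,(\Pi_0\Pi\Pi_0)^{-1}\ \text{ in the basis }\psi_\sigma,\qquad\text{or}\qquad[M]=(M\Pi)_{\rm bl}\,(\Pi_{\rm bl})^{-1}.
\end{equation}
Here ``bl'' denotes the submatrix on block configurations. The coefficients of the first form commute with $sl_2$. The two forms are conjugate by a matrix which at $\eta=0$ is the identity plus terms lowering $\Phi$. After a substitution $\eta_i=c_i\eta$, we may therefore apply $(*)$ to the leading coefficient of $M-1$, and read its extremal entries from $[M]-1$.

\paragraph{Step 3: the $Y_j$ are scalars on $\im\Pi$.}
Let $\Sigma$ exchange particles and holes, and let $\Delta\ket S=\Delta_S\ket S$ with $\Delta_S=t^{\|S\|}\prod_{s\in S}\xi_s$. Complementing a row configuration $S\to S'$ multiplies its weight by $t^{o-|S|}\prod_{S'}\xi_s/\prod_S\xi_s$, where $o$ is the number of occupied horizontal edges. Since $o\equiv\|S'\|-\|S\|$ and $|S|\equiv0$ modulo $p$, this factor is $\Delta_{S'}/\Delta_S$. So $\Sigma\Delta$ commutes with $\tau(u)$, and
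\[
[Y_j]_{\bar\sigma'\bar\sigma}=[Y_j]_{\sigma'\sigma}\,\Delta_{\sigma'}/\Delta_\sigma .
\]
Substitute $\eta_i=c_i\eta$ with all $c_i\ne0$. If $\Phi(\sigma')>\Phi(\sigma)$, the last factor has negative order in $\eta$. So the leading coefficient of $[Y_j]-1$ never raises $\Phi$, and by $(*)$ it is a scalar. But it vanishes on the empty configuration. As the $c_i$ are arbitrary,
\begin{equation}\label{scalar}
Y_j\Pi=\Pi .
\end{equation}

\paragraph{Step 4: embedding the original chain.}
Lengthen the first and the last run of $S_*$, by fewer than $p$ sites each, so as to obtain a block configuration. Call the original sites \emph{inner} and the new ones \emph{outer}. A cut or a block is inner if it involves only inner sites, and outer otherwise. From now on set $\eta_i=0$ at the outer cuts.

Let $\Omega'$ be the row matrix with $x_j=1/t$, $0$ and $1$ on the left outer, inner and right outer sites respectively. Its flows satisfy $\varphi_i\le0$ at outer cuts. At inner cuts they satisfy $\varphi_i\le1$, with equality only if site $i$ is occupied. The inner $Y_j$ are given by \eqref{Y} on the inner sites, with $\Omega'$ in place of $\Omega$. Let $\mathcal A$ be the algebra generated by $\Omega'$, the inner $E_j$ and the outer $Y_j$.

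As $\mathcal A$ has no positive flow across outer cuts, fixing the outer occupations defines a subquotient module. Suppose there are $r_1$ outer particles on the right and $r_2$ outer holes on the left. Then $\Omega'$ acts on the subquotient as $t^{r_1}\Omega$, with twist $t^{-r_1-r_2}$. In an outer $Y_j$ the line can change the inner particle number in one direction only, so $Y_j$ acts by its diagonal entry \eqref{diag}.

Take the outer occupations of the lengthened $S_*$, with $k$ inner particles. Comparing the entries \eqref{diag} at an inner hole and at an inner particle shows that $t^{r_1}=1/y$ and that the twist is $\kappa$. The outer $Y_j$ act as $1$. So $X$ is a simple subquotient of the chain of blocks under $\mathcal A$, with $\Omega'=\Omega/y$ and with the same projector $\Pi$ as in Step 1. By \eqref{scalar}, every $Y_j$ of the original chain acts as $y$ on $\Pi X$. This space is therefore $X^y$, and the second assertion of the lemma follows.

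\paragraph{Step 5: expansion of $\Theta$.}
Set $\eta_i=\eta$ at all inner cuts. We claim that $\Theta'=\Pi\Omega'\Pi$, written in the first form of \eqref{two}, is
\begin{equation}\label{Heis}
\Theta'=1+\eta^{p(p-1)}\sum_j(P_j-1)+O(\eta^{p(p-1)+1}),
\end{equation}
where the sum runs over the pairs of adjacent inner blocks.

An entry of $[\Theta']$ has order at least $\sum_i\max(\varphi_i-1,0)$. If it raises $\Phi$ by two or more, then $\max(\varphi_i,0)$ is a sum of at least two tents $\max(p-|i-jp|,0)$. Each tent contributes at least $(p-1)^2$, and $2(p-1)^2>p(p-1)$ because $p\ge3$. So by $(*)$, a leading coefficient of $\Theta'-1$ of order at most $p(p-1)$ has the form $\sum_j\gamma_j(P_j-1)$. Here $\gamma_j$ is read from the entry $I_j\to I_{j+1}$, where $I_j$ is the configuration with only block $j$ full.

This entry vanishes if either block is outer, since it then has a positive flow across an outer cut. Suppose both are inner. The transition raises $\|S\|$ by $p^2$, of which $\Omega'$ supplies at most $p$. So its order is at least $p(p-1)$. In the terms of exactly this order, $\Omega'$ moves each particle by one step, no factor has a negative flow, and $(\Pi_{\rm bl})^{-1}$ contributes $1$. Thus
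\begin{equation}\label{gamma}
\gamma_j=\sum_S\Pi^+_{I_{j+1},\,S+1}\,\Pi^+_{S,\,I_j},
\end{equation}
where $S$ and $S+1$ lie within the two blocks, and $M^+_{S'S}$ is the coefficient of $\eta^{\|S'\|-\|S\|}$ in $M_{S'S}$.

On admissible matrices the map $M\mapsto M^+$ is a homomorphism, and $M^+$ has no negative flows. Taking the submatrix on the $p$-particle configurations within the two blocks is therefore a homomorphism too. For $i$ in the two blocks, the submatrix of $Y_i^+$ is the same as for a chain of $2p$ sites. For the other $i$ it is unipotent. We may thus compute \eqref{gamma} with $m=2$.

In that chain, $\sum_St^{-\|S\|}\ket S$ and $\sum_S\langle S|$ are annihilated by all $E_i$ and fixed by $\Omega$, hence fixed by $\Pi$. By the symmetry $\Sigma\Delta$, so are $\sum_S\eta^{\|S\|}\ket S$ and $\sum_S(t/\eta)^{\|S\|}\langle S|$. So $\Pi^+$ fixes $\sum_S\ket S$ and $\sum_St^{\|S\|}\langle S|$. Deleting either extreme configuration, $I_1$ or $I_2$, from the triangular idempotent $\Pi^+$ leaves an idempotent of rank one. It follows that
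\[
\Pi^+_{S,I_1}=1\quad(S\ne I_2),\qquad\Pi^+_{I_2,S}=t^{\|S\|-\|I_2\|}\quad(S\ne I_1).
\]
The sum \eqref{gamma} is then a Gaussian binomial coefficient:
\[
\gamma_j=\sum_{S\subset[1,2p-1],\ |S|=p}t^{\|S\|-\|I_1\|}=\prod_{i=1}^{p-1}\frac{1-t^{p+i}}{1-t^i}=1 .
\]
This proves \eqref{Heis}.

\paragraph{Step 6: passing to $X$.}
Let $\mathcal B=\Pi_0\mathcal A\Pi_0$; it contains the coefficients of \eqref{Heis}. If the first block is outer, an element of $\mathcal B$ cannot empty it, for this needs a positive flow across an outer cut. Being a combination of permutations, the element commutes with $\sigma\mapsto\bar\sigma$, so it cannot fill that block either. It therefore commutes with the occupation number of the block as well as with $sl_2$, and acts trivially on that factor $\C^2$. The same holds for the last block. So $\mathcal B$ acts by combinations of permutations of the inner blocks, independently of how the outer blocks are filled.

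Now $\Pi_0X$ is non-zero. It is therefore a simple $\mathcal B$-module, and $X$ occurs in an $\mathcal A$-module $M$ if and only if $\Pi_0X$ occurs in $\Pi_0M$. Suppose that the first block of the lengthened $S_*$ is outer and full. Emptying it gives a subquotient which still contains $X$ but has fewer than $k$ inner particles, contrary to \eqref{depth}. So the number of particles before the first hole of $S_*$ is divisible by $p$, and \eqref{diag} gives $y=t^k$.

Finally, $\im\Pi_0$ is the direct sum of two $\mathcal B$-modules: the tensors symmetric in the inner blocks, and their orthogonal complement. If $\Pi_0X$ occurred in the first, $X$ would be the one-dimensional module spanned by the empty configuration, again contrary to \eqref{depth}. So it occurs in the second, where $\sum_j(P_j-1)$ is negative definite. By \eqref{Heis}, every eigenvalue of $\Theta'=\Theta/y$ on $X^y$ then begins with $1+c\,\eta^{p(p-1)}$, where $c\ne0$. None is constant, and Lemma~\ref{lB} is proved. \qed

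\subsection{End of the proof of Theorem~\ref{th2}}

By \eqref{pencil}, $\tau(u_0)$ is singular on $X$. By the two lemmas its generalised kernel is $X^y$ with $y=t^k$. On this space $\hat\tau(u)-y\alpha(u)$ vanishes at all the $\xi_j$. So it is $\delta(u)$ times an operator, and \eqref{inv} shows that this operator is a scalar. Hence $\tau(u)=y(1-w/w_0)$ on $X^y$.

Since $u_0$ is a simple root, $w$ is a local coordinate near it. The homogeneous part of lowest degree of $\det_X(\lambda\Omega-\tau)$ at $(\lambda,w)=(0,w_0)$ is therefore a non-zero multiple of
\[
\det\nolimits_{X^y}\big(\lambda\Theta-y(1-w/w_0)\big).
\]
By \eqref{pencil}, it is divisible by the corresponding part of $G$, which is a form of positive degree with complex coefficients. A linear factor of this form gives an eigenvalue of $\Theta$ in $\C$. This contradicts Lemma~\ref{lB}. Hence $G=1$, and $\chi_X$ is irreducible. \qed

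\section{Amplitudes of the eigenvalues}\label{s5}

\subsection{The exact amplitudes}

By Theorem~\ref{th2}, the polynomial $\lambda\prod_X\chi_X$ has a non-zero discriminant. Together with Theorem~\ref{th1}, this gives our main result. \emph{For every $Q\ne0$, every $L$, and all couplings outside an algebraic hypersurface, the eigenvalues in}
\begin{equation}\label{final}
Z(L,N)=\sum_Xa_X\sum_{\chi_X(\lambda)=0}\lambda^N
\end{equation}
\emph{are distinct and non-zero. Each eigenvalue of $T$ in $X$ thus has the amplitude $a_X$ of Eq.~\eqref{a}, and it cancels from $Z$ if and only if $a_X=0$.}

Distinctness is an open condition. The same conclusion therefore holds for any unit cell which reduces to the triangular row by deleting and contracting edges. In particular the couplings may have any period in the transfer direction.

On planar strips, the sum at a Beraha number truncates to a number of levels independent of $L$ \cite{PS}. On the torus this never happens for non-integer $Q$. In that case $p\notin\{1,2,3,4,6\}$, so by Dirichlet's theorem there are infinitely many odd primes $l$, not dividing $p$, with $t^l\ne t^{\pm1}$. For these primes and $\omega\ne1$, Eq.~\eqref{a} gives
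\[
a^{(l,\omega)}=(t^l+t^{-l}-t-t^{-1})/l\ne0 .
\]

\subsection{Signs of the amplitudes}

Let $*$ be the antilinear map which exchanges the two rims of a diagram, and put $Q_*=(5+\sqrt{13})/2\simeq4.303$.

\begin{theorem}\label{th3}
For $Q\ne0$ the following are equivalent:
\begin{enumerate}
\item[(a)] all the amplitudes $a_X$ are non-negative;
\item[(b)] $Q$ is real, and $\Tr(x^*x)\ge0$ for all $L$ and all $x\in\mathcal P_L$;
\item[(c)] $Q\in\{1,2,3,4\}$ or $Q\ge Q_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (b) holds, the quotient of $\mathcal P_L$ by the kernel of the form is a finite-dimensional $C^*$-algebra with a positive trace. Such a trace is a non-negative combination of irreducible characters, so (a) holds.

Assume (a). From $a^{(1)}\ge0$ we get $Q\ge1$. If $Q$ is not an integer, the only possible predecessor of $(3,1)$ is $(0,t^3)$, and $\beta(0,t^3)=0$. So $a^{(3,1)}=b^{(3,1)}$, which by \eqref{low} is negative for $1<Q<Q_*$. This gives (c).

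Assume (c). If $Q$ is an integer, $\Tr$ is the trace on the spin space $(\C^Q)^{\otimes L}$, and (b) is clear. By continuity it remains to treat $Q>Q_*$. Write $t=e^\theta$ with $\theta>0$, and $c_d=2\cosh d\theta$. We first show that all the $b^{(l,\omega)}$ are positive.

Jordan's totients $\phi_r$ satisfy $d^r=\sum_{e|d}\phi_r(e)$. They are non-negative, and positive for $r\ge1$. Hence
\[
\sum_{j=1}^l\omega^j(j\wedge l)^r=\sum_{e|l,\ \omega^e=1}\frac le\,\phi_r(e)\ge0 .
\]
Expanding in $\theta$ then gives $\sum_j\omega^jc_{j\wedge l}>0$. The other sum in \eqref{b}, namely $\sum_j\omega^j(-1)^{j\wedge l}$, is non-negative unless $l$ is odd and $\omega=1$. In that case $l\,b^{(l,1)}\ge c_l-c_1-l$, with equality for $l=3$. Since $b^{(3,1)}>0$, we have $c_3-c_1>3$. By convexity $c_l-c_1>\frac32(l-1)\ge l$, as required.

For $Q>Q_*$ the standard modules are simple, by section~\ref{sGL}. Cutting a diagram through its bridges shows that $\dim\mathcal P_L=\sum_W(\dim W)^2$, so $\mathcal P_L$ is semisimple. As no coefficient in \eqref{RJ} vanishes, the form $\Tr(x^*y)$ is non-degenerate on the whole interval $Q>Q_*$. It is positive definite at the integers in this interval, and hence throughout.
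\end{proof}

Property (b) is reflection positivity. Take a two-dimensional torus with non-negative couplings which is symmetric under a reflection fixing two time slices. Condition on the edges within these slices. The expectation of a function of one half times its conjugated mirror image is then a non-negative multiple of some $\Tr(x^*x)$.

Biskup \cite{Bis} has given a counterexample to reflection positivity of the random-cluster measure at non-integer $Q$. We stress that our statement concerns only two dimensions and reflections of the kind just described. It fails as soon as the bridges can be permuted freely, because the antisymmetriser on $L$ points has trace $\binom QL$.

\section{Conclusion}

We have obtained the eigenvalue amplitudes of the Potts model on a torus for every $Q\neq0$. They agree with the Read--Saleur coefficients when $p=\infty$, and at the Beraha numbers they are the finite sums \eqref{a}. For generic couplings on the triangular lattice there are no other degeneracies, at any width. Integer and non-integer Beraha numbers behave differently: at the latter, some amplitude is negative already at width three, and infinitely many levels survive.

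Theorems~\ref{th1} and~\ref{th3} hold for any lattice and any couplings, but Theorem~\ref{th2} is a statement about independent couplings. For homogeneous couplings, or on the square lattice, further eigenvalues can coincide \cite{CS}. The amplitude of such an eigenvalue is the sum of the corresponding $a_X$, counted with multiplicity. We have not classified these coincidences.

\end{document}
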